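\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools, amssymb, amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newcommand{\MR}{\textit{MR}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\fra}{\mathfrak{a}}
\renewcommand{\mid}{\, \vert \,}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Maximal Regularity for Non-Autonomous Forms\\ by a Delay Equation}
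\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arendt, Dier, Laasri and Ouhabaz on maximal regularity for
\[
  \dot u(t)+B(t)\A(t)u(t)=f(t),\quad u(0)=u_0 .
\]
Here $\A(t)$ comes from a form on $V\hookrightarrow H$ whose principal part is piecewise Lipschitz continuous and has the square root property, and $B$ is merely measurable. We replace $\dot u$ by a backward difference quotient. A single coercivity inequality for the resulting delay equation gives existence, uniqueness and the maximal regularity estimate. No operator-valued function is differentiated, and Lions' existence theorem is not used.
\end{abstract}

\section{Introduction}

Let $V$ and $H$ be separable Hilbert spaces, with $V$ densely and continuously embedded in $H$. Let $\fra(t,.,.)$, $t\in[0,T]$, be a measurable family of uniformly bounded and coercive forms on $V$, with associated operators $\A(t)\in\L(V,V')$. By a classical theorem of Lions, the problem
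\[
  \dot u(t)+\A(t)u(t)=f(t),\qquad u(0)=u_0
\]
has exactly one solution in $L^2(0,T;V)\cap H^1(0,T;V')$ for all $f\in L^2(0,T;V')$ and $u_0\in H$. Since boundary conditions are encoded in the part of $\A(t)$ in $H$, one would like to know more.

\begin{problem}\label{pr}
For which forms do $f\in L^2(0,T;H)$ and $u_0\in V$ imply that $u\in H^1(0,T;H)$?
\end{problem}

Lions \cite{Lio61} settled the case of symmetric forms of class $C^1$. Bardos \cite{Bar71} treated non-symmetric forms under assumptions on $\A(t)^{1/2}$, among them continuous differentiability in $t$. For $u_0=0$, H\"older continuity of order greater than $\frac12$ suffices \cite{OS10}, and order $\frac12$ does not \cite{Fac17}. The survey \cite{ADF17} describes further results.

This article concerns the theorem of Arendt, Dier, Laasri and Ouhabaz \cite[Theorem~4.2 and Corollary~4.3]{ADLO14}. They take $\fra=\fra_1+\fra_2$, where $\fra_1$ is piecewise Lipschitz continuous and has the square root property, and $\fra_2$ is measurable and of lower order. They also admit a measurable factor $B(t)\in\L(H)$ subject to a positivity condition. Their conclusion is that
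\begin{equation}\label{eq:CP}
  \dot u(t)+B(t)\A(t)u(t)=f(t)\quad\text{a.e.},\qquad u(0)=u_0
\end{equation}
has a unique solution with $\dot u,\A u\in L^2(0,T;H)$, and that this solution is continuous with values in $V$. For the proof they construct the time derivatives of $\A_1^{1/2}$ and $\A_1^{-1/2}$, establish product rules in mixed Sobolev spaces, and deduce an isomorphism between two maximal regularity spaces. This isomorphism carries \eqref{eq:CP} to an equation covered by Lions' theorem. The uniformity of the estimate is then shown by contradiction.

Parts of the theorem have since been obtained by other methods, often under weaker conditions on the time dependence of the form. Dier \cite{Die15} assumes symmetry, and Sani and Laasri \cite{SL15} assume symmetry and $B=I$. Dier and Zacher \cite{DZ17} have no factor $B$, and Achache and Ouhabaz \cite{AO18} require $B$ to be norm continuous. We know of no second proof of the full statement.

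Our proof starts from the delay equation
\begin{equation}\label{eq:delay-intro}
  \frac{u(t)-u(t-h)}{h}+B(t)\A(t)u(t)=f(t),\qquad u(t)=u_0\ \text{ for } t<0 .
\end{equation}
All operators in it are bounded on the relevant space, and the product rule for a difference quotient is an algebraic identity. After multiplication by $\A_1^{1/2}$, the equation is coercive uniformly in $h$. The Lax--Milgram lemma therefore solves it, and a weak limit solves \eqref{eq:CP}. Conversely, every solution of \eqref{eq:CP} solves \eqref{eq:delay-intro} up to a small error, which gives uniqueness. The derivatives of the square roots, the Sobolev product rules, the isomorphism theorem, Lions' theorem and the argument by contradiction are all dispensed with. One elementary resolvent bound is enough.

The substitution $v=\A_1^{1/2}u$ is taken from \cite{ADLO14}, as is its use to obtain continuity in $V$. Lemma~\ref{lem:root} is also contained in that paper, and we prove it here directly. Backward differences go back to Rothe \cite{Rot30}, and their use with a continuous time variable is classical, see \cite[Chap.~2, \S7]{Lio69}. For symmetric forms, difference quotients of the energy appear in \cite{Die15}. The Lax--Milgram lemma is applied to Problem~\ref{pr} in \cite{DZ17}, by way of fractional derivatives. What is new here is to make the substitution in \eqref{eq:delay-intro}, before passing to the limit.

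Section~\ref{sec:root} contains the one lemma on square roots that we need. The delay equation is solved in Section~\ref{sec:delay}, and the theorem is proved in Section~\ref{sec:main}. The estimate in \cite{ADLO14} is stated with a constant that does not involve the norm of the embedding $V\hookrightarrow H$, although the proof there keeps this norm fixed. The appendix supplies this additional uniformity.

\section{Forms and their square roots}\label{sec:root}

The field is $\K=\R$ or $\C$. We have $V\hookrightarrow H\hookrightarrow V'$, where $V'$ is the antidual of $V$, and we fix $c_H$ with $\norm v_H\le c_H\norm v_V$. We abbreviate $L^2(0,T;Y)$ and $H^1(0,T;Y)$ to $L^2(Y)$ and $H^1(Y)$.

Let $\A\in\L(V,V')$ be associated with a bounded coercive form, and let $A$ be its part in $H$. We recall the definition of the square root (see \cite[Chap.~2]{Tan79} or \cite[Chap.~3]{Haa06}; complexify if $\K=\R$). The operator
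\begin{equation}\label{eq:def}
  \A^{-1/2}=\frac1\pi\int_0^\infty\lambda^{-1/2}(\lambda+\A)^{-1}\,\d\lambda\in\L(V')
\end{equation}
is injective, commutes with the resolvent and has square $\A^{-1}$. Its restriction to $H$ is $A^{-1/2}$. The inverses of these two operators are $\A^{1/2}$ and $A^{1/2}$, and $D(A)$ is a core for $A^{1/2}$. Since $\A^{1/2}v=\A^{-1/2}\A v$ for $v\in V$, we have in $V'$
\begin{equation}\label{eq:bal}
  \A^{1/2}v=\frac1\pi\int_0^\infty\lambda^{-1/2}\big(v-\lambda(\lambda+\A)^{-1}v\big)\,\d\lambda\qquad(v\in V).
\end{equation}

Now let $\fra_1(t,.,.)$, $t\in[0,T]$, be sesquilinear forms on $V$, with operators $\A_1(t)$ and parts $A_1(t)$ in $H$. We assume that, for all $s,t\in[0,T]$ and $u,v\in V$,
\begin{enumerate}[label=\alph*)]
\item $\abs{\fra_1(t,u,v)}\le M_1\norm u_V\norm v_V$ and $\Re\fra_1(t,v,v)\ge\alpha\norm v_V^2$, where $\alpha>0$;
\item $D(A_1(t)^{1/2})=V$ and $\gamma\norm v_V\le\norm{A_1(t)^{1/2}v}_H\le\gamma^{-1}\norm v_V$, where $\gamma>0$;
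\item $\abs{\fra_1(t,u,v)-\fra_1(s,u,v)}\le\dot M_1\abs{t-s}\norm u_V\norm v_V$.
\end{enumerate}
Put $S(t):=\A_1(t)^{1/2}$. By b), $S(t)$ is an isomorphism from $V$ onto $H$. Hence $S(t)=\A_1(t)S(t)^{-1}$ is also an isomorphism from $H$ onto $V'$. The norms of these two maps and of their inverses are bounded in terms of $M_1,\alpha,\gamma$.

Outside the appendix, $C$ denotes constants that depend only on $T$, $c_H$ and the constants in the hypotheses.

\begin{lemma}\label{lem:root}
\emph{(i)} $\norm{S(t)-S(s)}_{\L(V,V')}\le C\abs{t-s}$ for all $s,t\in[0,T]$.

\emph{(ii)} $S(.)^{-1}g\in C([0,T];V)$ for every $g\in H$.
\end{lemma}

\begin{proof}
(i) Let $G_t(\lambda):=(\lambda+\A_1(t))^{-1}$ and $\delta:=\alpha/c_H^2$. Coercivity gives
\begin{equation}\label{eq:res}
  \norm{G_t(\lambda)}_{\L(H)}\le(\lambda+\delta)^{-1}\qquad(\lambda\ge0).
\end{equation}
Since $G_t(\lambda)$ commutes with $S(t)$, the same bound holds in $\L(V)$ and in $\L(V')$, up to a factor $C$. By \eqref{eq:bal},
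\[
  S(t)v-S(s)v=\frac1\pi\int_0^\infty\lambda^{1/2}\,G_t(\lambda)\big(\A_1(t)-\A_1(s)\big)G_s(\lambda)v\,\d\lambda\qquad(v\in V).
\]
The $V'$-norm of the integrand is at most $C\abs{t-s}\lambda^{1/2}(\lambda+\delta)^{-2}\norm v_V$, which is integrable.

(ii) For $g\in V$ this follows from (i), because $S(t)^{-1}g=\A_1(t)^{-1}S(t)g$ and $\A_1(.)^{-1}$ is continuous in $\L(V',V)$. It extends to $g\in H$ by density, since $\norm{S(t)^{-1}}_{\L(H,V)}\le\gamma^{-1}$.
\end{proof}

In particular, $S(.)g=\A_1(.)S(.)^{-1}g$ and $S(.)^{-1}\psi=S(.)\A_1(.)^{-1}\psi$ are continuous in $V'$ for $g\in H$ and $\psi\in V'$. By Pettis' theorem, a function with values in $V$ or $H$ is measurable as soon as it is measurable in $V'$. Thus multiplication by $S(.)$ defines isomorphisms
\begin{equation}\label{eq:iso}
  L^2(V)\longrightarrow L^2(H)\quad\text{and}\quad L^2(H)\longrightarrow L^2(V').
\end{equation}

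\section{The delay equation}\label{sec:delay}

Let $\fra=\fra_1+\fra_2$, where $\fra_1$ satisfies a)--c), and let $B\colon[0,T]\to\L(H)$. We assume that
\begin{enumerate}[label=\alph*),start=4]
\item $\fra_2(t,.,.)$ is sesquilinear on $V\times H$ with $\abs{\fra_2(t,u,g)}\le M_2\norm u_V\norm g_H$, and $\fra_2(.,u,v)$ is measurable for all $u,v\in V$;
\item $B$ is strongly measurable and $\norm{B(t)}_{\L(H)}\le\beta_1$;
\item $\Re\langle S(t)B(t)S(t)v,v\rangle\ge\beta_0\Re\fra_1(t,v,v)$ for all $v\in V$ and a.e.\ $t$, where $\beta_0>0$.
\end{enumerate}
These are the hypotheses of \cite[Section~4]{ADLO14}. Condition f) implies
\begin{equation}\label{eq:garding}
  \Re\langle S(t)B(t)S(t)v,v\rangle\ge\kappa\norm v_V^2-\omega\norm v_H^2\qquad(v\in V)
\end{equation}
with $\kappa=\alpha\beta_0$ and $\omega=0$. We use f) only through \eqref{eq:garding}, and we allow any $\kappa>0$ and $\omega\ge0$.

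The form $\fra_2$ defines bounded, strongly measurable operators $\A_2(t)\in\L(V,H)$, and $\A=\A_1+\A_2$. We work in the Hilbert space
\[
  X:=\{u\in L^2(V):\A u\in L^2(H)\},\qquad\norm u_X^2:=\norm u_{L^2(V)}^2+\norm{\A u}_{L^2(H)}^2 .
\]
For $u\in L^2(V)$ and $v:=Su$ we have $\A u=Sv+\A_2u$ with $\A_2u\in L^2(H)$. So \eqref{eq:iso} shows that $S$ maps $X$ onto $L^2(V)$, and
\begin{equation}\label{eq:X}
  C^{-1}\norm u_X\le\norm{Su}_{L^2(V)}\le C\norm u_X .
\end{equation}

Given $u\in X$ and $u_0\in V$, we put $u(t):=u_0$ and $S(t):=S(0)$ for $t<0$. For $h>0$ let
\[
  D_hu(t):=\frac{u(t)-u(t-h)}h .
\]
The main result of this section is the following.

\begin{proposition}\label{prop:delay}
There is $h_0>0$ such that, for $0<h\le h_0$, $u_0\in V$ and $f\in L^2(H)$, exactly one $u\in X$ satisfies
\begin{equation}\label{eq:delay}
  D_hu+B\A u=f\quad\text{a.e.\ on }(0,T).
\end{equation}
Moreover, $\norm u_X\le C\big[\norm{u_0}_V+\norm f_{L^2(H)}\big]$ with $C$ independent of $h$.
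\end{proposition}

The proof rests on the following identity for $v=Su$:
\begin{equation}\label{eq:leibniz}
  D_hv=SD_hu+r_h,\qquad r_h(t):=\frac{S(t)-S(t-h)}h\,u(t-h).
\end{equation}
By Lemma~\ref{lem:root}~(i) and b),
\begin{equation}\label{eq:rest}
  \norm{r_h(t)}_{V'}\le C\norm{v(t-h)}_H .
\end{equation}

\begin{lemma}\label{lem:coercive}
There is a constant $\mu>0$, depending on the same quantities as $C$, such that for $0<h\le1/\mu$, $u_0\in V$, $u\in X$ and $v=Su$,
\[
  \Re\int_0^Te^{-\mu t}\big\langle S(D_hu+B\A u),v\big\rangle\,\d t
  \ \ge\ \frac\kappa2\int_0^Te^{-\mu t}\norm v_V^2\,\d t-\norm{S(0)u_0}_H^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:leibniz},
\[
  S(D_hu+B\A u)=D_hv+SBSv+(SB\A_2u-r_h).
\]
We pair this with $v(t)$. For the first term, the Cauchy--Schwarz inequality gives
\[
  \Re(D_hv(t)\mid v(t))_H\ge\tfrac1{2h}\big(\norm{v(t)}_H^2-\norm{v(t-h)}_H^2\big).
\]
For the second term we use \eqref{eq:garding}. By \eqref{eq:rest}, the third term has $V'$-norm at most $C(\norm{v(t)}_H+\norm{v(t-h)}_H)$. Young's inequality now yields a constant $K>0$, independent of $h$, such that
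\begin{multline*}
  \Re\big\langle S(D_hu+B\A u),v\big\rangle(t)\\
  \ge\tfrac\kappa2\norm{v(t)}_V^2+\big(\tfrac1{2h}-K\big)\norm{v(t)}_H^2-\big(\tfrac1{2h}+K\big)\norm{v(t-h)}_H^2 .
\end{multline*}
Multiply by $e^{-\mu t}$ with $\mu:=6K$, integrate, and note that
\[
  \int_0^Te^{-\mu t}\norm{v(t-h)}_H^2\,\d t\le h\norm{S(0)u_0}_H^2+e^{-\mu h}\int_0^Te^{-\mu t}\norm{v(t)}_H^2\,\d t .
\]
Put $x:=2Kh\le\frac13$. The integral of $e^{-\mu t}\norm v_H^2$ receives the coefficient $\frac1{2h}[1-x-(1+x)e^{-3x}]$. This is non-negative because $(1-x)e^{3x}\ge(1-x)(1+3x)\ge1+x$. The term $\norm{S(0)u_0}_H^2$ receives the coefficient $-\frac12(1+x)\ge-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:delay}]
Let $h\le h_0:=1/\mu$, and suppose first that $u_0=0$. The form
\[
  E(u,w):=\int_0^Te^{-\mu t}\big\langle S(D_hu+B\A u),Sw\big\rangle\,\d t
\]
is bounded on $X\times X$. It is coercive by Lemma~\ref{lem:coercive} and \eqref{eq:X}. By the Lax--Milgram lemma there is a unique $u\in X$ with
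\[
  E(u,w)=\int_0^Te^{-\mu t}\langle Sf,Sw\rangle\,\d t\qquad(w\in X).
\]
This is equivalent to \eqref{eq:delay}, since $Sw$ runs through $L^2(V)$ and $S$ is injective. A general $u_0$ only adds the function $-h^{-1}\mathbf 1_{(0,h)}u_0\in L^2(H)$ to $D_hu$. So \eqref{eq:delay} is uniquely solvable for every $u_0\in V$.

For the solution, Lemma~\ref{lem:coercive} gives
\[
  \tfrac\kappa2e^{-\mu T}\norm{Su}_{L^2(V)}^2\le C\norm f_{L^2(H)}\norm{Su}_{L^2(V)}+\gamma^{-2}\norm{u_0}_V^2 .
\]
The estimate follows from this and \eqref{eq:X}.
\end{proof}

\section{Well-posedness with maximal regularity}\label{sec:main}

The maximal regularity space is
\[
  \MR_\fra(H):=X\cap H^1(H),\qquad\norm u_{\MR_\fra(H)}^2:=\norm u_X^2+\norm{\dot u}_{L^2(H)}^2 .
\]

\begin{theorem}\label{thm:main}
Assume {\rm a)--f)}. For all $u_0\in V$ and $f\in L^2(0,T;H)$, problem \eqref{eq:CP} has exactly one solution $u\in\MR_\fra(H)$. It belongs to $C([0,T];V)$, and
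\begin{equation}\label{eq:est}
  \norm u_{\MR_\fra(H)}\le c_0\big[\norm{u_0}_V+\norm f_{L^2(0,T;H)}\big],
\end{equation}
where $c_0$ depends only on $\beta_0,\beta_1,M_1,M_2,\dot M_1,\alpha,\gamma$ and $T$.
\end{theorem}

We call $\fra_1$ \emph{piecewise Lipschitz continuous} if there are points $0=t_0<\dots<t_n=T$ such that the restriction of $\fra_1$ to each $(t_{i-1},t_i)$ extends to a form satisfying c) on $[t_{i-1},t_i]$.

\begin{corollary}\label{cor:pw}
Replace {\rm c)} by piecewise Lipschitz continuity of $\fra_1$. Then for all $u_0\in V$ and $f\in L^2(0,T;H)$, problem \eqref{eq:CP} still has exactly one solution $u\in\MR_\fra(H)$, and $u\in C([0,T];V)$.
\end{corollary}

For the continuity of $u$ we use two textbook facts. A function $w\in L^2(Y)$, where $Y$ is a Hilbert space, lies in $H^1(Y)$ if and only if $\norm{D_hw}_{L^2(h,T;Y)}$ stays bounded as $h\to0$. Moreover, $L^2(V)\cap H^1(V')\hookrightarrow C([0,T];H)$, see \cite[Chap.~III, Proposition~1.2]{Sho97}.

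\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence and estimate.} The solutions $u_h$ of \eqref{eq:delay} are bounded in $X$. Along a sequence $h\to0$ they converge weakly in $X$ to some $u$, which obeys the bound of Proposition~\ref{prop:delay}. Extend $u$ by $u_0$ for $t<0$. For a scalar function $\varphi\in C_c^\infty(-\infty,T)$, extended by zero, we have
\[
  \int_0^T(f-B\A u_h)\varphi\,\d t=\int_{-\infty}^T(D_hu_h)\varphi\,\d t
  =-\int_{-\infty}^Tu_h(t)\,\frac{\varphi(t+h)-\varphi(t)}h\,\d t .
\]
Taking weak limits in $H$, we obtain
\[
  \int_0^T(f-B\A u)\varphi\,\d t=-\int_{-\infty}^Tu\dot\varphi\,\d t .
\]
Hence $u\in H^1(-1,T;H)$, and $\dot u=f-B\A u$ on $(0,T)$. As $u$ is continuous in $H$ across $t=0$, we have $u(0)=u_0$. The equation and the bound for $\norm u_X$ give \eqref{eq:est}. At this stage $c_0$ also depends on $c_H$, a dependence which is removed in the appendix.

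\emph{Uniqueness.} Let $u\in\MR_\fra(H)$ solve \eqref{eq:CP} with $u_0=0$ and $f=0$, and extend it by zero for $t<0$. Then $D_hu(t)=\frac1h\int_{t-h}^t\dot u(s)\,\d s$, so $D_hu\to\dot u$ in $L^2(H)$. Since $u$ solves \eqref{eq:delay} with right-hand side $D_hu-\dot u$, Proposition~\ref{prop:delay} gives
\[
  \norm u_X\le C\norm{D_hu-\dot u}_{L^2(H)}\longrightarrow0 .
\]

\emph{Continuity.} Let $u\in\MR_\fra(H)$ and $v=Su\in L^2(V)$. By \eqref{eq:leibniz} and \eqref{eq:rest}, $D_hv$ is bounded in $L^2(h,T;V')$. Thus $v\in L^2(V)\cap H^1(V')\subset C([0,T];H)$. Lemma~\ref{lem:root}~(ii) and the uniform bound for $S(t)^{-1}$ now show that $u=S^{-1}v\in C([0,T];V)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pw}]
On $[t_{i-1},t_i]$ replace $\fra_1$ by its Lipschitz extension. This changes the form at the two endpoints only, and a) holds there by continuity. To check b), write it as
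\[
  \gamma U_V\subset A_1(t)^{-1/2}U_H\subset\gamma^{-1}U_V ,
\]
where $U_V$ and $U_H$ are the closed unit balls. By \eqref{eq:def}, \eqref{eq:res} and dominated convergence, $A_1(.)^{-1/2}$ is continuous in $\L(H)$ on $[t_{i-1},t_i]$. Both balls are weakly compact in $H$, so the inclusions persist at the endpoints.

Theorem~\ref{thm:main} therefore applies on each interval in turn, and its solution ends at a point of $V$, which serves as the next initial value. The pieces join to a solution in $\MR_\fra(H)\cap C([0,T];V)$. Uniqueness follows interval by interval.
\end{proof}

\section{Appendix: Independence of the embedding constant}

We show that $c_0$ in \eqref{eq:est} can be chosen independently of $c_H$. In this section $C$ depends only on the constants listed in Theorem~\ref{thm:main}.

\medskip
\emph{Step 1: a change of norm.} Let $W$ be the space $V$ with the norm given by $\norm v_W^2=\norm v_V^2+\norm v_H^2$. Its embedding into $H$ has norm at most $1$. Decompose the same form $\fra$ into $\fra_1+(.\mid.)_H$ and $\fra_2-(.\mid.)_H$. Conditions a), c), d), e) hold on $W$ with constants independent of $c_H$.

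Fix $t$ and let $\tilde S:=(1+\A_1(t))^{1/2}$. Formula \eqref{eq:bal} gives $\tilde S=S+P$ on $D(A_1(t))$, where
\[
  P:=\frac1\pi\int_0^\infty\lambda^{1/2}G_t(\lambda+1)G_t(\lambda)\,\d\lambda,\qquad
  \norm P_{\L(H)}\le\frac1\pi\int_0^\infty\frac{\d\lambda}{\lambda^{1/2}(1+\lambda)}=1 .
\]
(This bound is classical, cf.\ \cite{Kat61}.) As $D(A_1(t))$ is a core for both square roots in $H$, they have the same domain $V$. The identity $\tilde S=S+P$ thus holds on $V$, and by density also in $\L(H,V')$. By \eqref{eq:def}, $\norm{\tilde S^{-1}}_{\L(H)}\le1$. Hence, for $v\in V$,
\[
  \norm v_H\le\norm{\tilde Sv}_H,\qquad
  \gamma\norm v_V\le2\norm{\tilde Sv}_H,\qquad
  \norm{\tilde Sv}_H\le(\gamma^{-1}+1)\norm v_W ,
\]
which is b) on $W$. Finally, $\tilde SB\tilde S-SBS=PB\tilde S+SBP$, so that
\[
  \Re\langle\tilde SB\tilde Sv,v\rangle\ge\alpha\beta_0\norm v_V^2-C\norm v_W\norm v_H
  \ge\tfrac12\alpha\beta_0\norm v_W^2-C\norm v_H^2 .
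\]
This is \eqref{eq:garding} on $W$. The proof of Theorem~\ref{thm:main}, applied on $W$, therefore gives
\begin{equation}\label{eq:W}
  \norm w_{\MR_\fra(H)}\le C\big[\norm{w(0)}_W+\norm{\dot w+B\A w}_{L^2(H)}\big]\qquad(w\in\MR_\fra(H)).
\end{equation}

\emph{Step 2: the initial value.} Let $z(t):=G_t(1)u_0$. By coercivity, $G_t(1)$ maps $V'$ into $W$ with norm at most $1/\min\{1,\alpha\}$. We have
\begin{align*}
  \A_1(t)z(t)&=u_0-z(t)=G_t(1)\A_1(t)u_0,\\
  z(t)-z(s)&=G_t(1)\big(\A_1(s)-\A_1(t)\big)z(s).
\end{align*}
The first line bounds $\norm{u_0-z(t)}_W$ by $C\norm{u_0}_V$, and hence also $\norm{z(t)}_V$ and $\norm{\A(t)z(t)}_H$. The second line then gives $\norm{z(t)-z(s)}_H\le C\abs{t-s}\norm{u_0}_V$. Thus $z\in\MR_\fra(H)$ and
\[
  \norm z_{\MR_\fra(H)}+\norm{u_0-z(0)}_W\le C\norm{u_0}_V .
\]
Applying \eqref{eq:W} to $w=u-z$, where $u$ solves \eqref{eq:CP}, we obtain \eqref{eq:est} with $c_0$ independent of $c_H$. \qed

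\end{document}
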